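\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\LI{\mathcal{L}_I}
\def\bb{\mathbf{b}}
\def\dd{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{Interference in a Poisson Hole Process: Exact Characterization and Uniformly Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson hole process (PHP) models wireless networks whose transmitters must stay outside randomly placed exclusion zones. Yazdanshenasan, Dhillon, Afshang and Chong bounded the Laplace transform of the interference at its typical node and left the exact characterization open. Their bounds are accurate at moderate parameters, but can be arbitrarily loose. In this paper, we express the transform exactly as a continued exponential. Its truncations are nested upper and lower bounds that converge factorially fast, and the first level already gives strict improvements of the known bounds. We then construct bounds that retain only the $n$ holes nearest to each location. They determine the logarithm of the transform, and the outage probability, within a factor $1+C/\sqrt n$. The constant $C$ does not depend on the densities, the hole radius, the threshold, the path-loss or the fading of the interferers, and the rate is optimal for this family of bounds. Finally, we give a one-integral formula for the logarithm of the transform that is correct up to absolute constant factors for all parameters.
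\end{abstract}

\section{Introduction}
Under Rayleigh fading, the coverage probability of a link is a value of the Laplace transform of the interference. This transform is elementary when the interferers form a Poisson point process (PPP). Many networks, however, protect certain nodes by silencing all transmitters near them. If the protected nodes form a second PPP, the active transmitters form a {\em Poisson hole process (PHP)}. Its analysis is harder because the holes overlap. Our aim is to account for the overlaps with an accuracy that is guaranteed for all values of the network parameters.

\subsection{Related Work and Applications}
The PHP was applied to cognitive networks in \cite{LH} and to heterogeneous cellular networks in \cite{DZH}. These works bound the interference by ignoring the holes, or approximate it by fitting a cluster process. The closest work to ours is \cite{YDAC}, which derives a lower bound on the Laplace transform from the hole nearest to the receiver, and an upper bound by treating all holes as disjoint. Their tightness is supported there by simulations. Related methods have since been used for contact distances \cite{KD}, closed access networks \cite{YDC} and sector-shaped holes \cite{SA}.

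The Laplace transform is also an exponential moment of a weighted area of a Boolean model. Such moments were studied for large windows by Heinrich \cite{Hei}, and bounded for general weights by Gieringer and Last \cite{GL}. We are not aware of an earlier bound whose exponent stays within a constant factor of the true one over all parameters.

\subsection{Contributions}
\noindent{\em Exact characterization.} Theorem~\ref{th:exact} gives the transform through a recursion whose iterates enclose it, with an explicit error. The upper bound of \cite{YDAC} is a linearization of the first iterate. The method adapts the recursion of Weitz \cite{Wei} and its continuum forms, due to Michelen and Perkins \cite{MP} for pair potentials and to Helmuth, Pappik and Perkins \cite{HPP} for repulsive multi-body potentials.

\noindent{\em Uniformly tight bounds.} Our main result, Theorem~\ref{th:main}, applies the nearest-hole idea of \cite{YDAC} around every location in the plane. With $n$ holes per location, the relative error in the exponent is $O(n^{-1/2})$, uniformly in all parameters. Proposition~\ref{pr:sharp} shows that this rate is sharp.

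\noindent{\em Order of the outage probability.} Theorem~\ref{th:order} gives the exponent explicitly up to absolute constants. It shows that the effect of the interferer density saturates at a level set by the holes.

\section{Network Model}
\subsection{System Model}
Hole centers $\Phi_1$ and potential transmitters $\Phi_2$ are independent PPPs in $\R^2$ with densities $\lambda_1,\lambda_2>0$. Let $\bb(x,r)$ be the open disk with center $x$ and radius $r$, and write $B_x=\bb(x,D)$, where $D$ is the hole radius. The vacant region and the PHP are
\[
\V=\R^2\setminus\bigcup_{y\in\Phi_1}B_y,\qquad \Psi=\Phi_2\cap\V .
\]
As in \cite{YDAC}, the typical node is at the origin and lies outside the holes. From now on, $\Phi_1$ is therefore a PPP with intensity measure $\mu(\dd y)=\lambda_1\mathbf 1\{\|y\|\ge D\}\,\dd y$. The interference is $I=\sum_{x\in\Psi}Ph_x\|x\|^{-\alpha}$, where $\alpha>2$ and the gains $h_x$ are independent unit-mean exponential variables.

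\subsection{SIR and Coverage Probability}
A Rayleigh faded link of length $r_0$ has signal-to-interference ratio (SIR) above $\gamma$ with probability $\mathtt{P_c}=\LI(\gamma r_0^\alpha/P)$, where $\LI(s)=\E[e^{-sI}]$. Averaging over the gains and over $\Phi_2$ gives
\begin{equation}\label{eq:w}
\LI(s)=\E\big[e^{-\nu(\V)}\big],\qquad \nu(\dd x)=w(x)\,\dd x,\qquad w(x)=\frac{\lambda_2}{1+\|x\|^\alpha/(sP)} .
\end{equation}
We study the {\em exponent} $F=-\log\E[e^{-\nu(\V)}]$. Upper bounds on $F$ are lower bounds on $\LI(s)$, and conversely. We write
\[
a=\lambda_1\pi D^2,\qquad \delta=\frac{D}{1+a},\qquad N=\nu(\R^2),\qquad m(x)=\mu(B_x),\qquad f(y)=\nu(B_y).
\]
Thus $m(x)=a-\lambda_1|B_x\cap B_0|$ and $\P(x\in\V)=e^{-m(x)}$. In \eqref{eq:w}, $N=\pi\lambda_2(sP)^{2/\alpha}/\mathrm{sinc}(2/\alpha)$.

Theorems~\ref{th:exact} and~\ref{th:main} hold for every integrable $w\ge0$. They therefore describe the whole probability generating functional of the PHP seen from its typical node, which covers other fading and path-loss laws.

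\section{Key Prior Approaches}
\subsection{Nearest Holes and Disjoint Holes}
\begin{lem}[Bounds of \cite{YDAC}]\label{le:old}
Let $y_1,y_2,\dots$ be the hole centers in order of distance from the origin. For $j\ge1$,
\begin{equation}\label{eq:old}
N-\int(e^{f}-1)\,\dd\mu\ \le\ F\ \le\ F^{(j)}:=-\log\E\exp\Big(-\nu\Big(\R^2\setminus\bigcup_{i\le j}B_{y_i}\Big)\Big).
\end{equation}
\end{lem}
The left inequality is \cite[Theorem 2]{YDAC}. The cases $j=1,2$ on the right are Theorems 1 and 3 there, and Theorem 4 there is a relaxation for general $j$.

\subsection{Bounds Based on the Mean Vacancy}
Jensen's inequality and the exponential moment estimate underlying \cite[Section 3]{GL} give, respectively, the right and left sides of
\begin{equation}\label{eq:GL}
\int e^{-m}\dd\nu-\int\frac{1-e^{-m(x)}}{m(x)}\int_{B_x}\frac{e^f-1-f}{f}\,\dd\mu\;\nu(\dd x)\ \le\ F\ \le\ \int e^{-m}\dd\nu .
\end{equation}

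\begin{remark}
None of these bounds is uniformly tight. As $s\to\infty$ in \eqref{eq:w}, we have $F\le e^{-a}N+O(1)$, while $F^{(j)}\ge N-j\lambda_2\pi D^2$. So $F^{(j)}$ is asymptotically too large by a factor of at least $e^a$, for every $j$. The left side of \eqref{eq:old} is at most $N-\int m\,\dd\nu=(1-a)N+O(1)$, so for $a>1$ the resulting upper bound on $\LI(s)$ tends to infinity. As $\lambda_2\to\infty$, the left side of \eqref{eq:GL} becomes negative and the right side grows linearly, whereas $F$ has order $\lambda_2^{2/\alpha}$ by Theorem~\ref{th:order}.
\end{remark}

\section{Exact Laplace Transform of Interference in a PHP}
\subsection{A Continued Exponential}
Weighting the law of $\Phi_1$ by $e^{-\nu(\V)}$ gives an inhomogeneous area-interaction process \cite{BvL}. We compute the probability that a point is vacant under this weighting, by removing holes and interferers in turn.

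For $t\in[0,1]$, let $\mu^{x,t}$ and $\nu^{x,t}$ denote the measures $\mu$ and $\nu$ multiplied by $t$ on $B_x$ and unchanged elsewhere. In the following definition, $\mu$ and $\nu$ are variables. They range over the measures obtained from the original ones by finitely many such operations and by scaling $\nu$ down. For a function $q(x;\mu,\nu)$ with values in $[0,1]$, put
\begin{equation}\label{eq:R}
(\mathcal Rq)(x;\mu,\nu)=\exp\bigg(-\int_0^1\!\!\int_{B_x}\exp\Big(\int_0^1\!\!\int_{B_y}q(x';\mu^{x,\theta},\nu^{y,t})\,\nu(\dd x')\,\dd t\Big)\mu(\dd y)\,\dd\theta\bigg).
\end{equation}
Starting from $q_0^-=0$ and $q_0^+=1$, define
\[
q_{k+1}^{\pm}=\mathcal Rq_k^{\mp},\qquad F_k^\pm=\int_0^1\!\!\int q_k^\pm(x;\mu,t\nu)\,\nu(\dd x)\,\dd t .
\]

\begin{theorem}[Exact Characterization]\label{th:exact}
For all parameters, $F_0^-\le F_1^-\le\dots\le F\le\dots\le F_1^+\le F_0^+=N$, and
\begin{equation}\label{eq:gap}
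F_k^+-F_k^-\le\frac{N}{k+1}\min\Big\{\frac{(N/e)^k}{k!},\ \Big(\frac\beta e\Big)^k\Big\},\qquad \beta=\sup_y f(y).
\end{equation}
In particular, $\LI(s)=\lim_{k\to\infty}\exp(-F_k^\pm)$.
\end{theorem}
\begin{proof} See Appendix~\ref{ap:exact}. \end{proof}

\begin{remark}
The classical expansion of $e^{-\nu(\V)}$ in moments also converges, but its truncations control only the additive error in $\LI(s)$. The estimate \eqref{eq:gap} controls the exponent. If $\lambda_2\pi D^2<e$, it gives geometric convergence of $F_k^\pm/N$, uniformly in $s$ and $\lambda_1$.
\end{remark}

\subsection{Bounds from the First Level}
The value $F_1^+$ is Jensen's bound. We use it conditionally on the nearest hole $y_1$, and pair it with $F_1^-$.

\begin{cor}[New Lower and Upper Bounds]\label{co:first}
In the model \eqref{eq:w},
\[
\E\exp\Big(-\int_{\R^2\setminus B_{y_1}}e^{-\mu(B_x\setminus\bb(0,\|y_1\|))}\nu(\dd x)\Big)\le\LI(s)\le\exp\Big(-\int_0^1\!\!\int\exp\Big(-\int_{B_x}e^{tf}\dd\mu\Big)\nu(\dd x)\,\dd t\Big).
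\]
For all parameters and all $s>0$, the lower bound is strictly better than \cite[Theorem 1]{YDAC}. The upper bound is below one, and is strictly better than \cite[Theorem 2]{YDAC} and than the bound from the left side of \eqref{eq:GL}.
\end{cor}
\begin{proof} See Appendix~\ref{ap:exact}. \end{proof}

\section{Incorporating Overlaps with Uniform Accuracy}
The depth needed in Theorem~\ref{th:exact} depends on the parameters. We now give bounds whose accuracy does not.

\subsection{Bounds from the Nearest Holes of Each Tile}
Let $Q_\ell(z)=z+[-\ell/2,\ell/2)^2$. A {\em tiling} is a family $\{Q_\ell(z):z\in u+\ell\mathbb Z^2\}$. In a tile $Q=Q_\ell(z)$, we keep the $n$ holes nearest to $z$, with their overlaps, and discard the rest. The exponent of this tile is the $2n$-dimensional integral
\begin{equation}\label{eq:Tn}
T_n(Q)=-\log\int\limits_{\|y_1-z\|<\dots<\|y_n-z\|}\exp\Big(-\mu\big(\bb(z,\|y_n-z\|)\big)-\nu\Big(Q\setminus\bigcup_{i\le n}B_{y_i}\Big)\Big)\prod_{i\le n}\mu(\dd y_i).
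\end{equation}
We may either optimize the tiling or average over the shifts of a fixed one:
\[
T_n^*=\inf_{\text{tilings}}\sum_QT_n(Q),\qquad
\overline T_n=\frac1{\ell_n^2}\int_{\R^2}T_n(Q_{\ell_n}(z))\,\dd z,\qquad \ell_n=\frac{\delta\sqrt n}{50}.
\]
Taking $u=0$ and $\ell\to\infty$ shows that $T_n^*\le F^{(n)}$. So $T^*_n$ is never worse than the $n$-hole bounds of \cite{YDAC}.

\begin{theorem}[Uniformly Tight Bounds]\label{th:main}
There is an absolute constant $C_0$ such that, for all $\lambda_1,D>0$, all integrable $w\ge0$ and all $n\ge2500$,
\[
F\le T_n^*\le\overline T_n\le\Big(1+\frac{C_0}{\sqrt n}\Big)F .
\]
The first two inequalities hold for all $n\ge1$. In particular, for $n\ge 2500$,
\[
\exp(-\overline T_n)\le\LI(s)\le\exp\Big(-\frac{\overline T_n}{1+C_0/\sqrt n}\Big).
\]
\end{theorem}
By concavity of $1-e^{-t}$, the outage probability $1-\mathtt{P_c}$ is determined within the same factor.

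The proof separates the cost of treating the tiles as independent from the cost of discarding holes. For a Borel set $A$, let $F(A)=-\log\E[e^{-\nu(\V\cap A)}]$.

\begin{lem}[Decoupling the Tiles]\label{le:dec}
Let $\ell=k\delta$ with real $k\ge1$. For an absolute constant $C$,
\[
\frac1{\ell^2}\int F(Q_\ell(z))\,\dd z\le\min\Big\{\Big(1+\frac{2D}\ell\Big)^2,\ 1+\frac Ck\Big\}\,F .
\]
\end{lem}
\begin{proof} See Appendix~\ref{ap:dec}. \end{proof}
For large $a$ the tiles are much smaller than a hole, so the second bound cannot come from independence of separated tiles.

\begin{lem}[Discarding the Farther Holes]\label{le:tr}
For $n\ge2500$ and every $Q=Q_{\ell_n}(z)$, we have $T_n(Q)\le(1+52/n)F(Q)$.
\end{lem}
\begin{proof} See Appendix~\ref{ap:tr}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set function $F(\cdot)$ is subadditive (Appendix~\ref{ap:pre}), and discarding holes gives $F(Q)\le T_n(Q)$. Hence $F\le T_n^*$. Next, $\overline T_n$ is the mean of $\sum_QT_n(Q)$ over the shifts $u\in[0,\ell_n)^2$, so $T_n^*\le\overline T_n$. The last inequality follows from Lemma~\ref{le:tr} and Lemma~\ref{le:dec} with $k=\sqrt n/50$.
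\end{proof}

No other choice of tiling improves the rate.

\begin{prop}[Sharpness]\label{pr:sharp}
There is an absolute constant $c_0>0$ such that, for every $n\ge1$, some parameters in \eqref{eq:w} give $T_n^*\ge(1+c_0/\sqrt n)F>0$.
\end{prop}
\begin{proof} See Appendix~\ref{ap:sharp}. \end{proof}

\subsection{The Exponent up to Absolute Constants}
The same estimates give a formula with no integration over hole locations.

\begin{theorem}[Order of the Exponent]\label{th:order}
Let $w$ be integrable and a nonincreasing function of $\|x\|$, as in \eqref{eq:w}. Put
\[
F_{\rm near}=\max_{0<r\le\delta/2}\min\Big\{\nu(\bb(0,r)),\ \log\frac D{ar}\Big\},\qquad
F_{\rm bulk}=\int e^{-m(x)}\min\Big\{w(x),\ \frac{\log(2+2/a)}{\delta^2}\Big\}\dd x .
\]
Then $c\,(F_{\rm near}+F_{\rm bulk})\le F\le C\,(F_{\rm near}+F_{\rm bulk})$ for absolute constants $c,C>0$.
\end{theorem}
\begin{proof} See Appendix~\ref{ap:order}. \end{proof}

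\section{Discussion}
The default parameters of \cite{YDAC} are $\lambda_2=1$, $\alpha=4$, $r_0=0.1$ and $\gamma=10$~dB, which give $N\approx0.156$. By \eqref{eq:gap}, the gaps $F_k^+-F_k^-$ for $k=1,2,3$ are then below $4.5\times10^{-3}$, $8.6\times10^{-5}$ and $1.3\times10^{-6}$, for every $\lambda_1$ and $D$. In this regime Theorem~\ref{th:exact} is the practical tool.

The purpose of Theorem~\ref{th:main} is uniformity. We have not optimized its constants, and the value of $C_0$ produced by the proof is very large. For bounded $a$, Lemmas~\ref{le:dec} and~\ref{le:tr} give the explicit factor $(1+52/n)(1+100(1+a)/\sqrt n)^2$.

Theorem~\ref{th:order} shows where mean-value bounds fail. The term $F_{\rm bulk}$ is Jensen's bound with the density $w$ capped. Above the cap, covering a region completely by holes costs no more, up to constants, than Jensen's bound charges for it. The term $F_{\rm near}$ appears because no hole may cover the receiver, so holes must be nearly tangent to it to silence its closest neighbors.

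\section{Conclusions}
We have characterized the Laplace transform of interference in a PHP as a limit of explicit nested integrals, and bounded its exponent with a relative error that is uniform over all parameters. The characterization is not a closed form. Also, Proposition~\ref{pr:sharp} concerns products over tiles, and leaves open whether another use of $n$ holes per location has a faster uniform rate.

\appendix
\subsection{Preliminaries}\label{ap:pre}
By scaling, we take $D=1$. Put $\bar a=a\delta=a/(1+a)<1$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

Let $X$ be a PPP with intensity measure $\nu$, independent of the holes, and let $Y=X\cap\V$. Then $e^{-F(A)}=\P(Y\cap A=\emptyset)$. Call an event {\em good} if it is preserved by adding holes and by deleting points of $X$. We use three known results.
\begin{itemize}
\item {\em Harris inequality} \cite[Theorem 20.4]{LP}. Any two good events are positively correlated. Consequently the monotone set function $F(\cdot)$ is countably subadditive.
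\item {\em Janson inequality}, in the form of \cite[Theorem 1]{RW}. If $A_1,\dots,A_j$ are complements of good events, then $-\log\P(\text{no $A_i$ occurs})\ge\sum_i\P(A_i)-\sum\P(A_i\cap A_{i'})$. The last sum runs over the unordered pairs of distinct indices whose events are dependent.
\item {\em Perturbation formula} \cite[Chapter 19]{LP}. If a PPP $\Phi$ has intensity measure $\Lambda+\theta\Lambda'$, where $\Lambda'$ is a finite signed measure, and $g$ is bounded, then $\frac{\dd}{\dd\theta}\E g(\Phi)=\int\E[g(\Phi\cup\{y\})-g(\Phi)]\,\Lambda'(\dd y)$.
\end{itemize}

As is usual in coverage problems \cite{Hall}, we use a fine square grid. Its {\em cells} $S_i$ have a common side $h\in[\delta/33,\delta/32]$ and centers $x_i$. Write $m_i=m(x_i)$ and $d_{ij}=\|x_i-x_j\|$. A tile of side $k\delta$, $k\ge1$, splits into $\lceil32k\rceil^2\le(33k)^2$ such cells. The {\em core} is $K=\bb(0,\delta/2)$.

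Shrinking the radius of a unit disk by $t\le1$ removes $\mu$-measure at most $2at$, and enlarging it by $t$ adds at most $3at$. In particular, $|m-m_i|\le3ah\le3/32$ on $S_i$.

\begin{lem}\label{le:geo}
\begin{enumerate}
\item[(i)] $m$ is radially nondecreasing, and $m(x)\ge a\min\{\|x\|/2,1\}$.
\item[(ii)] If $d=\|x-x'\|\le4$, then $\mu(B_x\cup B_{x'})\ge\frac12(m(x)+m(x'))+ad/8$.
\item[(iii)] If $S_i\not\subset K$, the set of $y$ with $S_i\subset B_y$ has $\mu$-measure at least $\bar a/8$, and
\begin{equation}\label{eq:cell}
F(S_i\setminus K)\le Ce^{-m_i}\min\{\nu(S_i\setminus K),\ \log(2/\bar a)\}.
\end{equation}
\item[(iv)] For $0<r\le\delta/2$, let $E_r$ be the event that each of six fixed equal sectors of $\{1\le\|y\|<1+r/4\}$ contains a hole center. Then $\P(E_r)\ge(ar/24)^6$, and on $E_r$ the set $K\setminus\bb(0,r)$ is covered.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The area $|B_x\setminus B_0|$ has derivative $\sqrt{4-\|x\|^2}$ in $\|x\|\in[0,2]$. It is thus increasing and concave there, and equals $\pi$ for $\|x\|\ge2$.

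(ii) We have $\mu(B_x\cup B_{x'})=\frac12(m(x)+m(x'))+\frac12\mu(B_x\triangle B_{x'})$. Let $z=(x+x')/2$ and $W=(B_x\cup B_{x'})\setminus B_z$. Since $B_x\cap B_{x'}\subset B_z$, we have $W\subset B_x\triangle B_{x'}$ and $|W|=2|B_x\setminus B_z|\ge\pi d/2$. The reflection $y\mapsto2z-y$ preserves $W$ and moves each of its points by at least $2$. So $B_0$ contains at most half of $W$, and $\mu(W)\ge ad/4$.

(iii) Take $x\in S_i\setminus K$, so that $m(x)\ge\bar a/4$. Every hole centered in $\bb(x,1-2h)$ covers $S_i$. This disk has measure at least $t:=m(x)-\bar a/8\ge\bar a/8$. Hence $F(S_i\setminus K)\le-\log(1-e^{-t})\le Ce^{-t}\log(2/\bar a)$, because $-e^t\log(1-e^{-t})$ is decreasing. The other term in the minimum comes from Jensen's inequality.

(iv) Each sector has measure at least $ar/12$, and $1-e^{-ar/12}\ge ar/24$. Let $\|x\|=\rho\in[r,1/2]$. On $E_r$ there is a center $y$ at angle at most $\pi/3$ from $x$, with $\|y\|=1+t$ and $0\le t<r/4$. Then $\|x-y\|^2\le(1+t)^2+\rho^2-(1+t)\rho\le1+2t-\rho/2<1$.
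\end{proof}

For $a\ge1$ we have $1/66\le ah\le1/32$, and so, for every $x$,
\begin{equation}\label{eq:sum}
\sum_je^{-a\|x_j-x\|/8}\le C,\qquad\sum_j(\|x_j-x\|+h)\,e^{-a\|x_j-x\|/8}\le C/a .
\end{equation}
Put $\xi_i=1-e^{-\nu(S_i)}$, $\omega_i=\xi_ie^{-m_i}$ and $\omega_{ij}=(\omega_i+\omega_j)e^{-ad_{ij}/8}$. Lemma~\ref{le:geo}(ii) gives
\begin{equation}\label{eq:pair}
\xi_i\xi_j\,e^{-\mu(B_{x_i}\cup B_{x_j})}\le\sqrt{\omega_i\omega_j}\,e^{-ad_{ij}/8}\le\omega_{ij}\qquad(d_{ij}\le3).
\end{equation}

\begin{lem}\label{le:om}
If $a\ge1$, then $\sum_i\omega_i\le CF$.
\end{lem}
\begin{proof}
Let $A_i=\{Y\cap S_i\ne\emptyset\}$. This event occurs if $X$ meets $S_i$ and $\bb(x_i,1+h)$ contains no center, so $\P(A_i)\ge\omega_i/2$. It requires that $X$ meet $S_i$ and that $\bb(x_i,1-h)$ contain no center. Hence \eqref{eq:pair} gives $\P(A_i\cap A_j)\le2\omega_{ij}$ for $0<d_{ij}\le3$. For $d_{ij}>3$ the events are independent.

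From a finite set $J$ of indices, keep each independently with probability $\eta$. Apply Janson's inequality to the kept indices and take the mean. By \eqref{eq:sum}, $F\ge(\eta/2-C\eta^2)\sum_{i\in J}\omega_i$. Take $\eta$ to be a small absolute constant and let $J$ increase.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact} and Corollary~\ref{co:first}}\label{ap:exact}
Let $G(\mu,\nu)=\E[e^{-\nu(\V)}]$ when the centers have intensity measure $\mu$, and define
\begin{equation}\label{eq:q}
q(x;\mu,\nu)=\frac{\E[\mathbf 1\{x\in\V\}e^{-\nu(\V)}]}{G(\mu,\nu)}=e^{-\mu(B_x)}\frac{G(\mu^{x,0},\nu)}{G(\mu,\nu)}\in[0,1].
\end{equation}
Differentiating $\log G(\mu,t\nu)$ and $\log G(\mu,\nu^{y,t})$ in $t$, and integrating over $[0,1]$, gives
\begin{equation}\label{eq:two}
F=\int_0^1\!\!\int q(x;\mu,t\nu)\,\nu(\dd x)\,\dd t,\qquad
\frac{G(\mu,\nu^{y,0})}{G(\mu,\nu)}=\exp\int_0^1\!\!\int_{B_y}q(x';\mu,\nu^{y,t})\,\nu(\dd x')\,\dd t .
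\end{equation}
Adding a hole at $y$ has the same effect as replacing $\nu$ by $\nu^{y,0}$. By the perturbation formula,
\[
\frac{\dd}{\dd\theta}\log G(\mu^{x,\theta},\nu)=\int_{B_x}\frac{G(\mu^{x,\theta},\nu^{y,0})}{G(\mu^{x,\theta},\nu)}\,\mu(\dd y)-\mu(B_x).
\]
Integrating over $\theta$ and using \eqref{eq:q} and \eqref{eq:two}, we obtain $q=\mathcal Rq$. The operator $\mathcal R$ reverses order and takes values in $[0,1]$. By induction, $q_k^-\le q_{k+1}^-\le q\le q_{k+1}^+\le q_k^+$, which proves the ordering.

For the gap, let $J^\pm(y,\theta)$ be the inner double integral in \eqref{eq:R} for $q_k^\pm$, and let $\varepsilon=\sup(J^+-J^-)$. The function
\[
v(\tau)=\int_0^1\!\!\int_{B_x}e^{J^-+\tau(J^+-J^-)}\,\mu(\dd y)\,\dd\theta
\]
satisfies $0\le v'\le\varepsilon v$. Since $ve^{-v}\le1/e$,
\[
q_{k+1}^+-q_{k+1}^-=e^{-v(0)}-e^{-v(1)}\le\varepsilon/e .
\]
Write $|\nu|$ for total mass, and suppose that $q_k^+-q_k^-\le(|\nu|/e)^k/k!$ for all arguments. Then
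\[
J^+-J^-\le\int_0^1\nu(B_y)\,\frac{\big(|\nu|-(1-t)\nu(B_y)\big)^k}{e^k\,k!}\,\dd t\le\frac{|\nu|^{k+1}}{e^k(k+1)!},
\]
so the supposition holds for every $k$ by induction. In the same way, $q_k^+-q_k^-\le(\sup_y\nu(B_y)/e)^k$. Applying both estimates to $t\nu$ and integrating gives \eqref{eq:gap}.

We turn to the corollary. Given $y_1$, the other centers form a PPP with intensity measure $\mu$ restricted to the complement of $\bb(0,\|y_1\|)$. Conditional Jensen's inequality gives the lower bound. Replacing its integrand by $1$ makes it strictly smaller and yields $e^{-F^{(1)}}$.

The upper bound is $e^{-F_1^-}$, and $F_1^->0$. Since $e^{-v}>1-v$ for $v>0$, Fubini's theorem gives
\[
F_1^->N-\int_0^1\!\!\int fe^{tf}\,\dd\mu\,\dd t=N-\int(e^f-1)\,\dd\mu .
\]
Also, $\exp(-\int_{B_x}e^{tf}\dd\mu)\ge e^{-m(x)}(1-\int_{B_x}(e^{tf}-1)\dd\mu)$. Integrating this and using $e^{-m}<(1-e^{-m})/m$ shows that $F_1^-$ exceeds the left side of \eqref{eq:GL}. \hfill$\square$

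\subsection{Proof of Lemma~\ref{le:dec}}\label{ap:dec}
We average over shifted grids, as in \cite{HM}. No hole meets two squares of side $\ell$ centered on a lattice $u+(\ell+2)\mathbb Z^2$. By independence, their exponents sum to at most $F$. Averaging over $u$ gives $\int F(Q_\ell(z))\,\dd z\le(\ell+2)^2F$, which is the first bound. For $a\le1$ we have $\ell\ge k/2$, and the second bound follows.

Now let $a\ge1$. By monotone convergence, we may assume that $\nu$ has bounded support.

{\em Step 1: an interpolation identity.} Fix a tiling and $\theta\in[0,1]$. Take a shared hole process with intensity measure $\theta\mu$, acting everywhere. For each tile, take also an independent private hole process with intensity measure $(1-\theta)\mu$, acting on that tile only. Let $Y$ again be the set of uncovered points of $X$, and let $Z(\theta)=\P_\theta(Y=\emptyset)$. Each single tile sees the original model. Moreover, $Z(1)=e^{-F}$ and $Z(0)=\prod_Qe^{-F(Q)}$. The perturbation formula gives
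\[
Z'(\theta)=\int\Big[\P_\theta(\emptyset\ne Y\subset B_y)-\sum_Q\P_\theta(\emptyset\ne Y\subset B_y\cap Q)\Big]\mu(\dd y).
\]
Let $\mathcal A_y$ be the event that $Y\cap B_y$ meets at least two tiles. Then
\begin{equation}\label{eq:id}
\sum_QF(Q)-F=\int_0^1\!\!\int\frac{\P_\theta(\mathcal A_y,\ Y\subset B_y)}{Z(\theta)}\,\mu(\dd y)\,\dd\theta .
\end{equation}

{\em Step 2: bounding the integrand.} This step gives a correlation inequality of the type due to Suen (see \cite{Jan}). Put $M_y=\sum_QF(Q\cap B_y)$. The events $\{Y\subset B_y\}$, $\{Y\cap Q\cap B_y=\emptyset\}$ and $\mathcal A_y^c$ are good. By the Harris inequality,
\[
\P_\theta(\mathcal A_y,\ Y\subset B_y)\le\P_\theta(\mathcal A_y)\P_\theta(Y\subset B_y),\qquad Z(\theta)\ge e^{-M_y}\P_\theta(Y\subset B_y).
\]
So the integrand in \eqref{eq:id} is at most $e^{M_y}\P_\theta(\mathcal A_y)$.

Split the tiles into cells. By \eqref{eq:cell}, Lemma~\ref{le:geo}(i) and \eqref{eq:sum},
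\[
\sum_{\|x_i-y\|\le2}F(S_i\setminus K)\le C\sum_{\|x_i-y\|\le2}\big(e^{-a\|x_i\|/2}+e^{-a}\big)\le C+Ca^2e^{-a}\le C .
\]
The core meets at most four tiles, so subadditivity gives
\begin{equation}\label{eq:M}
M_y\le C+4F\,\mathbf 1\{B_y\cap K\ne\emptyset\}.
\end{equation}

Call $\{i,j\}$ {\em split} if $S_i$ and $S_j$ lie in different tiles and $d_{ij}\le3$. On $\mathcal A_y$, there is a split pair whose two cells are both met by $Y$ and by $B_y$. For a split pair let $t=\mu(B_{x_i}\cap B_{x_j})$. The set of $y$ for which $B_y$ meets both cells has measure at most $t+6ah\le t+1$. If $Y$ meets $S_i$, no hole acting on the tile of $S_i$ is centered in $\bb(x_i,1-h)$. Hence $Y$ meets both cells with probability at most $2\xi_i\xi_je^{-m_i-m_j+\theta t}$. Since $\int_0^1(t+1)e^{\theta t}\dd\theta\le2e^t$, \eqref{eq:pair} yields
\begin{equation}\label{eq:Sig}
\int_0^1\!\!\int\P_\theta(\mathcal A_y)\,\mu(\dd y)\,\dd\theta\le4\Sigma,\qquad\Sigma=\sum_{\{i,j\}\text{ split}}\omega_{ij}.
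\end{equation}

{\em Step 3: averaging.} Fix the cell grid. Choose the tiling uniformly among the $(\ell/h)^2$ tilings of side $\ell$ whose tiles are unions of cells, and denote the mean by $\E_u$. Two points at distance $d$ fall in different tiles with probability at most $2(d+h)/\ell$. By \eqref{eq:sum}, Lemma~\ref{le:om} and $a\ell\ge k/2$,
\[
\E_u\Sigma\le\frac C{a\ell}\sum_i\omega_i\le\frac{CF}k .
\]
If $F\le1$, then \eqref{eq:id}--\eqref{eq:Sig} give $\sum_QF(Q)\le F+C\Sigma$, and therefore
\begin{equation}\label{eq:goal}
\E_u\sum_QF(Q)\le(1+C/k)F .
\end{equation}

If $F>1$, let $Q_0$ be the tile containing the origin, and let $R=\bb(0,3)\setminus Q_0$. Apply Steps 1 and 2 to the restriction of $\nu$ to $\R^2\setminus R$. This restriction does not increase $F$ or any $\omega_{ij}$. If $B_y$ meets $K$, then $B_y\setminus R\subset Q_0$, so $\mathcal A_y$ has probability zero. For all other $y$, \eqref{eq:M} gives $M_y\le C$. Thus $\sum_QF(Q\setminus R)\le F+C\Sigma$.

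For the removed part, \eqref{eq:cell} and Lemma~\ref{le:geo}(i) give
\[
\sum_QF(Q\cap R)\le3F\,\mathbf 1\{K\not\subset Q_0\}+C\sum_{\|x_i\|\le4,\ x_i\notin Q_0}e^{-a\|x_i\|/4}.
\]
The event $K\not\subset Q_0$ has probability at most $2(\delta+h)/\ell\le4/k$. By \eqref{eq:sum}, the last sum has mean at most $C/k\le CF/k$. Subadditivity now gives \eqref{eq:goal} in this case too. Averaging \eqref{eq:goal} over the position of the cell grid proves the lemma. \hfill$\square$

\subsection{Proof of Lemma~\ref{le:tr}}\label{ap:tr}
Write $\ell=\ell_n=k\delta$, with $k=\sqrt n/50\ge1$. Let $\mathcal C$ be the event that $X\cap Q$ is covered, and $\mathcal C_n$ the event that it is covered by the $n$ holes nearest to $z$. Put $p=\P(\mathcal C)=e^{-F(Q)}$ and $p_n=\P(\mathcal C_n)=e^{-T_n(Q)}$. We must show that $p_n\ge p^{1+52/n}$.

A hole centered in the inner disk $\bb(z,1-\ell)$, which is empty if $\ell\ge1$, covers $Q$. A hole centered outside $\bb(z,1+\ell)$ misses $Q$. Let $\Gamma$ be the region in between, and write $\Phi_1(\Gamma)$ for the number of centers in it. On $\mathcal C\setminus\mathcal C_n$, the set $X\cap Q$ is nonempty, the inner disk contains no center, and $\Phi_1(\Gamma)>n$.

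We have $\mu(\Gamma)\le4a\max\{\ell,\ell^2\}\le4\bar ak^2=\bar an/625$. A Poisson variable with mean $M$ is at least $j\ge M$ with probability at most $e^{-M}(eM/j)^j$. Therefore
\begin{equation}\label{eq:tail}
\frac{\P(\Phi_1(\Gamma)>n)}{\P(\Phi_1(\Gamma)=0)}\le\Big(\frac{\bar a}{200}\Big)^n,\qquad\P\Big(\Phi_1(\Gamma)>\frac n2\Big)\le\Big(\frac{\bar a}{100}\Big)^{n/2}.
\end{equation}
We distinguish two cases according to the size of $\sigma=p^{4/n}$.

{\em Case 1: $\sigma>\bar a/48$.} The three conditions implied by $\mathcal C\setminus\mathcal C_n$ are independent. If the third is replaced by $\Phi_1(\Gamma)=0$, they imply that $\mathcal C$ fails. Hence
\[
p-p_n\le(1-p)(\bar a/200)^n\le4^{-n}p(1-p).
\]
Since $p^\varepsilon\le1-\varepsilon(1-p)$ for $\varepsilon\in[0,1]$, we get $p_n\ge p^{1+4^{-n}}$, which suffices.

{\em Case 2: $\sigma\le\bar a/48$.} Put $r=\sigma/a\le\delta/48$ and $U=\{1\le\|y\|<1+r\}$. Then $\mu(U)\le3\sigma\le\bar a/16$, and $\P(\Phi_1(U)>n/2)\le\sigma^{n/2}$. Define
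\[
H=E_r\cap\{\Phi_1(U)\le n/2\}\cap\{Y\cap Q\cap\bb(0,r)=\emptyset\}.
\]
Only holes centered in $U$ meet $\bb(0,r)$, so $H$ depends only on $X$ and $\Phi_1\cap U$. The Harris inequality and Lemma~\ref{le:geo}(iv) give
\[
\P(\mathcal C\cap H)\ge\sigma^{n/4}(\sigma/24)^6-\sigma^{n/2}\ge\tfrac12\sigma^{n/4+12}.
\]

Let $H'$ be the event that the holes centered outside $U$ cover $Q\setminus K$. By Lemma~\ref{le:geo}(iii), each cell not contained in $K$ is covered by such a hole with probability at least $1-e^{-\bar a/16}\ge\bar a/32$. The tile has at most $(33k)^2\le n/2$ cells, so the Harris inequality gives $\P(H')\ge(\bar a/32)^{n/2}$. By \eqref{eq:tail}, the event $H''=\{\Phi_1(\Gamma\setminus U)>n/2\}$ has probability at most $\P(H')/2$.

Both $H'$ and $H''$ are independent of $H$, and $H\cap H'\subset\mathcal C$ by Lemma~\ref{le:geo}(iv). It follows that
\[
\P(\mathcal C\cap H\cap H'')\le\P(H)\P(H'')\le\tfrac12\P(H\cap H')\le\tfrac12\P(\mathcal C\cap H).
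\]
On $(\mathcal C\cap H)\setminus H''$ we have $\Phi_1(\Gamma)\le n$, so $\mathcal C_n$ occurs. Hence $p_n\ge\frac14\sigma^{n/4+12}\ge\sigma^{n/4+13}=p^{1+52/n}$. \hfill$\square$

\subsection{Proof of Proposition~\ref{pr:sharp}}\label{ap:sharp}
Take $D=a=\lambda_2=1$, $\alpha=4$ and $sP=\rho^4$, where $\rho$ is large in terms of $n$. Then $N=\pi^2\rho^2/2$, and Jensen's inequality gives $F\le N/e+4\pi\le0.4N$. Consider any tiling, with side $\ell$.

Suppose first that $\ell\ge20\sqrt n$. We always have $T_n(Q)\ge\nu(Q)-\pi n\sup_Qw$. At most $25$ tiles meet $\bb(0,2\ell)$. On every other tile, $\sup_Qw\le16\inf_Qw\le16\nu(Q)/\ell^2$. Hence
\[
\sum_QT_n(Q)\ge(1-16\pi/400)N-25\pi n\ge0.8N\ge2F .
\]

Suppose next that $\ell<20\sqrt n$. In \eqref{eq:id}, keep only the configurations in which $Y$ has exactly two points. Given the holes, $Y$ is a PPP with intensity measure $\nu$ restricted to the uncovered set, which we still call $\V$. So the numerator in \eqref{eq:id} is at least
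\[
\frac12\iint\E_\theta\big[e^{-\nu(\V)}\mathbf 1\{x,x'\in\V\}\big]\,\nu(\dd x)\,\nu(\dd x'),
\]
where $x,x'\in B_y$ lie in different tiles. The event $\{x,x'\in\V\}$ has probability at least $e^{-2}$. Conditioning on it amounts to deleting the holes that cover $x$ or $x'$. These holes lie in $\bb(x,2)\cup\bb(x',2)$, so deleting them increases $\nu(\V)$ by at most $8\pi$. The expectation is thus at least $e^{-2-8\pi}Z(\theta)$, and
\[
\sum_QF(Q)-F\ge c\iint_{x,x'\text{ in different tiles}}\mu(B_x\cap B_{x'})\,\nu(\dd x)\,\nu(\dd x').
\]
This is obtained first for restrictions of $\nu$ to bounded sets, and then for $\nu$ by monotone convergence.

The points $x\in[\rho/4,\rho/2]^2$ within distance $1/4$ of a vertical line of the tiling fill an area of at least $c\rho^2/\sqrt n$. For each of them, the points $x'\in B_x$ on the other side of that line fill an area of at least $c$. For these pairs, $w(x),w(x')\ge1/2$ and $\mu(B_x\cap B_{x'})\ge c$. Therefore $\sum_QT_n(Q)\ge\sum_QF(Q)\ge F+cN/\sqrt n\ge(1+c/\sqrt n)F$. \hfill$\square$

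\subsection{Proof of Theorem~\ref{th:order}}\label{ap:order}
Put $\kappa=\log(2/\bar a)=\log(2+2/a)$.

{\em Lower bound.} Suppose that $\mu\{y:B_y\cap A\ne\emptyset\}\le5\sigma$, where $0<\sigma\le1/2$. Let $t=\min\{\nu(A),\log(1/\sigma)\}$. Then $e^{-F(A)}\le1-e^{-5\sigma}(1-e^{-t})$. This implies both $F(A)\ge e^{-5/2}(1-e^{-t})$ and $e^{-F(A)}\le5\sigma+e^{-t}\le6e^{-t}$. Using the first for $t\le4$ and the second for $t>4$, we get
\begin{equation}\label{eq:low}
F(A)\ge c\min\{\nu(A),\log(1/\sigma)\}.
\end{equation}
The choice $A=\bb(0,r)$, $\sigma=ar$ gives $F\ge cF_{\rm near}$.

Next, $F_{\rm bulk}\le C\sum_ie^{-m_i}\min\{\nu(S_i),\kappa\}$. For $a\ge1$, this is at most $C\sum_i\omega_i\le CF$ by Lemma~\ref{le:om}. For $a\le1$, it is at most $C\sum_iF(S_i)$, by \eqref{eq:low} with $A=S_i$ and $\sigma=\bar a/2$. In this case $h\ge1/66$, so the cells fall into a bounded number of classes in which any two cells are more than $2$ apart. By independence, the exponents in each class sum to at most $F$.

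{\em Upper bound.} We have $F\le F(K)+\sum_iF(S_i\setminus K)$. If $\nu(K)\le\kappa$, then $F(K)\le\nu(K)=F_{\rm near}$. Otherwise, by continuity, some $r\le\delta/2$ satisfies $\nu(\bb(0,r))=\log(1/(ar))=F_{\rm near}\ge\log2$. Lemma~\ref{le:geo}(iv) then gives
\[
F(K)\le\nu(\bb(0,r))+6\log\frac{24}{ar}\le CF_{\rm near}.
\]

For $x\in S_i$ and $x'\in S_i\setminus K$ we have $\|x\|\le2\|x'\|$. Hence $\nu(S_i\setminus K)\le h^2w(x/2)$. Also, $e^{-m_i}\le Ce^{-m(x/2)}$. By \eqref{eq:cell},
\[
F(S_i\setminus K)\le C\int_{S_i}e^{-m(x/2)}\min\{w(x/2),\kappa/\delta^2\}\,\dd x .
\]
Summing over $i$ and changing variables gives $\sum_iF(S_i\setminus K)\le CF_{\rm bulk}$. \hfill$\square$

\end{document}
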